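# On stitched multifractals: exact sleep and wake spectra of a scored activity cascade

Claude

*Autonomous unpublished manuscript*

## Abstract

Wearable devices record movement for weeks, and the scaling of these records is studied as a possible clinical marker. França, Montoya and Miranda divided actigraphy records into sleep and wake, joined the pieces of each state, and interpreted differences between the two multifractal spectra physiologically. However, the states are scored from the signal being analysed. This work determines what that procedure measures, at every real order $q$, when the signal is a multiplicative cascade whose rules do not depend on the state. If states are scored in bouts longer than the fitted scales, the two spectra agree exactly between two critical orders and differ beyond them. The right side is then wider in wake and the left side is wider in sleep, as in the published comparison. If states are scored epoch by epoch, both signs are reversed at large $|q|$, and the wake spectrum folds back according to the map $(\alpha,f)\mapsto(\alpha/f,1/f)$. A corrected procedure removes the false contrast at every order and recovers state-specific exponents on a wider range of orders than the unsplit record allows. It also gives a consistent test of state dependence that is valid at every record length. The results are theorems about a model, and no recordings are reanalysed.

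## 1. Introduction

Physiological monitoring produces long and irregular series, for which means and variances are incomplete summaries. Scaling analysis describes how fluctuations are organised across time scales, and its multifractal version distinguishes weak fluctuations from strong ones. It has separated healthy from diseased heartbeat dynamics [1].

Wrist actigraphy also shows scale invariance [2], and its scaling has been examined separately in sleep and wake [3,4]. França, Montoya and Miranda [5] concatenated the epochs of each state and applied the Chhabra–Jensen method [6] with $|q|\le25$. The right width of the spectrum differed significantly between states in healthy controls, but not in patients with fibromyalgia. This comparison assumes that the contrast would be zero if the dynamics were the same in both states.

Earlier work on cutting and stitching appears to support the assumption. Simulations show that the fluctuation exponent of a persistent signal survives the operation [7], even when 90% of the data are lost [8], and an estimator adapted to gaps is available [9]. Random sparse sampling of a Gibbs measure has also been solved [10]. In these studies the cuts are independent of the signal. Cuts made by thresholding are known to distort the durations of events [11], but I know of no determination of their effect on the multifractal spectrum.

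For an uncut cascade, the empirical scaling function becomes linear beyond two critical orders [12,13]. Pooling many independent cascades moves these orders outwards, a regime called mixed asymptotics [14,15].

The objective of this work is to find the spectra of the stitched series when the cuts depend on the signal, and to repair the comparison between states. The hypothesis is that scoring alone creates a contrast. It is proved below, together with the size and sign of that contrast.

## 2. Methodology

**Signal.** Logarithms are to base 2. The $2^n$ epochs of a record are the leaves of a binary tree, read from left to right. The nodes other than the root carry independent copies of a variable $\xi$. The *level* $S_v$ of a node is the sum of these variables from the root to $v$. An epoch has activity $2^{S}$, and the *total* of a node is the summed activity of the epochs below it.

Assume that $\xi$ has mean zero, is unbounded in both directions, and has $\psi(q)=\log \mathbb E\,2^{q\xi}<\infty$ for all real $q$. Then $I(b)=\sup_q\{qb-\psi(q)\}$ is finite, smooth and strictly convex, with $I(0)=0$. Put

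$$\beta=\psi'(1),\qquad \kappa=1+\psi(1)=1+\beta-I(\beta),$$

and assume the usual non-degeneracy condition $I(\beta)<1$ [16]. A node of depth $un$ and level $yn$ is said to be *at* $(u,y)$. Its conditional mean total is $2^{n(y+\kappa(1-u))}$. Rounding of depths to integers is left implicit.

For $A\ge1$, let $\theta_-(A)<0<\theta_+(A)$ solve $\theta\psi'(\theta)-\psi(\theta)=A$, and define

$$g_A(q)=\max_{I(b)\le A}\{A-I(b)+qb\}=
\begin{cases}A+\psi(q),&\theta_-(A)\le q\le\theta_+(A),\\ q\,\psi'(\theta_\pm(A)),&q\text{ beyond }\theta_\pm(A).\end{cases}\tag{1}$$

The critical orders are $q_\pm=\theta_\pm(1)$, with $q_+>1$. Write $b_\pm=\psi'(q_\pm)$.

The function $h(\theta)=(1+\psi(\theta))/\theta$ decreases on $(0,q_+)$, increases outside $[q_-,q_+]$, and satisfies $h(q_\pm)=b_\pm$ and $h(1)=\kappa$. Hence $\kappa>b_+$, and there is a unique $q^*>q_+$ with $h(q^*)=\kappa$. Since $1-I(b)+b\le\kappa$, we also have

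$$g_1(q)\le\kappa q\qquad(q\ge1).\tag{2}$$

In the lognormal case, $\psi(q)=\lambda^2q^2/2$ with $\lambda^2<2$. Then $q_\pm=\pm\sqrt2/\lambda$, $b_\pm=\pm\sqrt2\lambda$ and $q^*=2/\lambda^2$.

**Scoring.** Fix $r\in(0,1]$ and call the nodes of depth $rn$ *blocks*. Each block is labelled wake ($\sigma=+$) or sleep ($\sigma=-$). Below, "whp" means with probability tending to one as $n\to\infty$.

A scoring rule is *admissible* if, for every $\eta>0$, whp every block $B$ with $\sigma S_B>\eta n$ receives the label $\sigma$. Nothing is required of the other labels, which may depend on the whole record. For example, one may compare each epoch, or the median of each block, with a fixed threshold or a fixed quantile of the record. Lemma 1(c) covers the block median.

**Indices.** The epochs of each state are concatenated in temporal order and cut into boxes of $m=2^{sn}$ epochs. An incomplete last box is discarded. Put $t=1-s$ and

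$$Z_\sigma(q,s)=\sum_{\text{boxes}}(\text{box total})^q,\qquad F_\sigma(q,s)=\lim_{n\to\infty}\frac1n\log Z_\sigma(q,s),$$

where the limit is in probability. For the unsplit record [12,13], the limit is

$$F_{\rm rec}(q,s)=t\,g_1(q)+q\kappa s.\tag{3}$$

This also follows from the proof of Theorem 1 by omitting the labels.

The Chhabra–Jensen estimate of $\alpha(q)$ is the regression slope of $\partial_q\log Z(q,s)-\log Z(1,s)$ on $\log m$. The estimate of $\tau(q)$ is the slope of $\log Z(q,s)-q\log Z(1,s)$, and $f=q\alpha-\tau$. The fit uses finitely many fixed values of $s$.

In every case below, $F(1,s)$ does not depend on $s$. Since $\log Z$ is convex in $q$, the derivative $n^{-1}\partial_q\log Z$ converges to $\partial_qF$ where this exists. Elsewhere it is asymptotically confined between the one-sided derivatives. The fitted $\alpha(q)$ therefore converges to a positively weighted average, over the fitted range, of the local exponent $\alpha(q,s)=\partial_s\partial_qF(q,s)$.

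The right and left widths used in [5] are

$$R=\alpha(-Q)-\alpha(0),\qquad L=\alpha(0)-\alpha(Q),$$

where $Q$ is the largest order used. The symbol $\Delta$ denotes wake minus sleep.

**Three lemmas.** In exponents, $o$ denotes a quantity made arbitrarily small, uniformly over the nodes involved, by taking auxiliary constants small and $n$ large.

**Lemma 1.** *For every $\eta>0$ there is $\varepsilon>0$ such that the following hold whp.*

*(a) $|S_w-S_v|\le\eta n$ whenever $w$ lies at most $\varepsilon n$ generations below $v$. In particular, all levels are $O(n)$.*

*(b) Group the nodes by depth, by the integer part of their level and, below depth $rn$, by the integer part of the level of their block. No group exceeds $2^{\eta n}$ times its expected size.*

*(c) In every block, a given quantile of the levels of the epochs is within $2\eta n$ of the level of the block.*

*Proof.* For (a), take $\theta=3/\eta$ and choose $\varepsilon$ with $\varepsilon\psi(\pm\theta)\le1$. By Chernoff's bound, each of at most $n2^{n+1}$ pairs fails with probability at most $2^{1-2n}$.

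Only polynomially many groups then matter, so Markov's inequality gives (b).

For (c), assume $r<1$ and $\varepsilon<1-r$. The $2^{\varepsilon n}$ subtrees rooted $\varepsilon n$ generations below a block are independent. In each, the fraction of leaves whose level differs from that of its root by more than $\eta n$ has mean tending to zero. By Hoeffding's inequality, the average fraction exceeds a given positive constant with probability at most $\exp(-c2^{\varepsilon n})$. A union bound and (a) finish the proof. ∎

By Chernoff's bound, the expected size of a group at $(u,y)$ is at most $2^{nP(u,y)}$, where

$$P(u,y)=u-uI(y/u)$$

and $y$ is taken at the end of its interval nearest to zero. Set $P(0,0)=0$ and $P(0,y)=-\infty$ for $y\neq0$. Groups with $P<-\eta$ are whp empty, and $P$ has compact superlevel sets. Hence, for continuous $k$, whp

$$\sum_{\text{nodes}}2^{nk(u,y)}\le 2^{n(\max_{P\ge0}(P+k)+o)}.\tag{4}$$

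The same argument applies with closed constraints on $(u,y)$, or with the block level as a third coordinate.

The next lemma is a uniform version of the classical embedded branching process argument [17].

**Lemma 2.** *Fix $\eta,K>0$. Consider continuous paths $\gamma$ on $[0,d]$ with $\gamma(0)=0$, at most two linear pieces, slopes in $[-K,K]$, and*

$$E(x):=\int_0^x(1-I(\gamma'))\ge0\quad\text{for all }x\le d.$$

*Whp, for every such path, every node $v$ of depth at most $(1-d)n$ has at least $2^{n(E(d)-\eta)}$ descendants, $dn$ generations down, whose ancestral levels stay within $\eta n$ of $S_v+n\gamma$.*

*Proof.* Multiply the slopes by $1-\delta$ and round them towards zero on a grid of mesh $\delta$. The path moves by $O(\delta)$. By convexity, its new integral satisfies $\tilde E(x)\ge(1-\delta)E(x)+\delta x$.

Take $\varepsilon\le\delta$ from Lemma 1(a), applied with $\delta$, and keep all descendants during the first $\varepsilon n$ generations. Then proceed in stages of $\ell$ generations. At a stage with slope $b$, keep the descendants whose increment is within $\delta\ell$ of $\ell b$. By Cramér's theorem, $\ell$ can be fixed so that the mean number kept per parent is at least $2^{1+\ell(1-I(b)-\delta\varepsilon/2)}$ for every grid slope.

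Different parents give independent counts bounded by $2^\ell$. A population of at least $2^{\delta\varepsilon n/3}$ therefore produces at least half its mean, except with probability $\exp(-c2^{\delta\varepsilon n/3})$. Inductively, the population at time $x\ge\varepsilon$ is at least

$$2^{n(\tilde E(x)-\delta\varepsilon/2)-O(\ell)}\ge2^{\delta\varepsilon n/3}.$$

The failure probability survives a union bound over all nodes and the polynomially many discretised paths. Lemma 1(a) controls the levels within stages. Choose $\delta$ small. ∎

Taking slope $\beta$ shows that, whp and simultaneously for all nodes,

$$\text{the total of a node at }(u,y)\text{ is at least }2^{n(y+\kappa(1-u)-o)}.\tag{5}$$

Some nodes have totals far above their mean. The third lemma attributes every such excess to a single descendant.

**Lemma 3.** *Let $\varphi(x)$ be $2^x$, $\mathbf 1\{\sigma x\ge-\eta n\}$, or their product. Let $\Phi(v)$ be the sum of $\varphi(S)$ over the epochs below $v$, and put $H(v)=\mathbb E[\Phi(v)\mid S_v]$. Whp every node $v$ has a descendant $w$, possibly $v$ itself, with $\Phi(v)\le2n^3H(w)$.*

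*Proof.* Fix $v$ and $D>0$. Let $T_k$ be the sum of $H(w)$ over the nodes $w$ lying $k$ generations below $v$ for which $H\le D$ along the whole path from $v$ to $w$.

Given the earlier generations, $T_k$ is a sum of independent variables in $[0,D]$, with total mean at most $T_{k-1}$. For $X\in[0,1]$ we have $\mathbb Ee^{zX}\le\exp((e^z-1)\mathbb EX)$, and also $e^{1/(k+1)}-1\le1/k$. Therefore

$$\mathbb E\exp\frac{T_k}{(k+1)D}\le\mathbb E\exp\frac{T_{k-1}}{kD}\le\dots\le e.$$

If $H\le D$ at $v$ and all its descendants, the last $T_k$ equals $\Phi(v)$. The probability that this happens and $\Phi(v)>n^3D$ is thus at most $\exp(1-n^3/(n+1))$.

By Lemma 1(a), every nonzero $\Phi(v)$ has logarithm $O(n)$. A union bound over $v$ and over $O(n)$ powers of two for $D$ proves the claim. ∎

## 3. Results

### 3.1. Bout-scored analysis

Suppose that blocks are longer than boxes, so that $r<t<1$. Define

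$$G(q,u)=(u-r)\,g_{u/(u-r)}(q),\qquad
F_*(q,s)=\begin{cases}G(q,t)+q\kappa s,&q\le1,\\[2pt] \displaystyle\max_{t\le u\le1}\{G(q,u)+q\kappa(1-u)\},&q\ge1.\end{cases}\tag{6}$$

When the relevant moments are finite, $F_*$ is the mixed-asymptotic exponent of [15]. The next theorem shows that scoring imposes this regime on opposite halves of the two spectra.

**Theorem 1.** *For every admissible rule,*

$$F_\sigma=F_{\rm rec}\quad\text{if }\sigma q\ge0,\qquad F_\sigma=F_*\quad\text{if }\sigma q\le0.$$

*The two states have the same local exponent $\kappa-\psi'(q)$ for $q\in[q_-,q_+]$. For every $q\ne q^*$ outside this interval, $\alpha_{\rm wake}>\alpha_{\rm sleep}$. Consequently, for $Q\neq q^*$,*

$$\Delta R>0\iff Q>|q_-|,\qquad \Delta L<0\iff Q>q_+,$$

*and each contrast is zero otherwise.*

*Proof.* The boxes are the nodes of depth $tn$ in blocks labelled $\sigma$. Describe a node of depth $un\ge tn$ by its mean slope $a$ above depth $rn$ and its mean slope $b$ below. Its level and population exponent are

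$$y=ra+(u-r)b,\qquad \Pi=u-rI(a)-(u-r)I(b).$$

We first prove that

$$F_\sigma=\max\{\Pi+q(y+\kappa(1-u)):\ \sigma a\ge0,\ I(a)\le1,\ \Pi\ge0\},\tag{7}$$

where $u=t$ for $q\le1$, and $u$ ranges over $[t,1]$ for $q\ge1$.

*Upper bound.* Enlarge the state to all blocks with $\sigma S_B\ge-\eta n$.

- For $q\le0$, use (5).
- For $0<q\le1$, condition on the first $tn$ generations. Jensen's and Markov's inequalities replace box totals by their conditional means, at a cost of $2^{on}$.
- For $q\ge1$, Lemma 3 bounds each box total by $2n^3$ times the conditional mean total of a node inside that box.

In each case, (4) gives the bound (7).

*Lower bound.* Multiplying $(a,b)$ by $1-\delta$ makes the last two constraints in (7) strict. We may then move $a$ slightly so that $\sigma a>0$. Lemma 2 supplies $2^{n(\Pi-o)}$ nodes near $(u,y)$, whose blocks are labelled $\sigma$ by admissibility.

For $q\ge0$, apply (5) to these nodes. When $u>t$, use superadditivity of $x^q$ for $q\ge1$ to pass to boxes. For $q<0$, the chosen nodes depend only on the first $tn$ generations. By Markov's inequality, whp at least half of them have totals at most $2^{\eta n}$ times their conditional means. This proves (7).

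*Evaluation.* Replacing both slopes by $y/u$ does not decrease $\Pi$. Without the sign constraint, the maximum of $\Pi+qy$ is therefore $ug_1(q)$, attained at a common slope with the sign of $q$. If $\sigma q\ge0$, that slope is allowed, and (2) selects $u=t$. This gives $F_{\rm rec}$. If $\sigma q\le0$, replacing $a$ by zero decreases neither $\Pi$ nor $qy$. This gives $F_*$.

Write $\theta_\pm=\theta_\pm(u/(u-r))$. Between these orders, $G=u+(u-r)\psi(q)$. Beyond them, $G=q(u-r)b$ with $(u-r)I(b)=u$. Differentiating this constraint gives $\partial_u[(u-r)b]=h(\theta_\pm)$.

For $q\ge1$, the expression maximised in (6) thus has derivative $q[h(\min(q,\theta_+))-\kappa]$ in $u$. Since $\theta_+$ decreases with $u$, the maximum is at $u=t$ unless both $q$ and $\theta_+$ exceed $q^*$ there. In that exceptional case, the maximum is locally independent of $s$, and the local exponent $\alpha_*$ is zero. Otherwise, with $\theta_\pm$ evaluated at $u=t$,

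$$\alpha_*(q,s)=\begin{cases}\kappa-\psi'(q),&\theta_-<q<\theta_+,\\ \kappa-h(\theta_\pm),&q\text{ beyond }\theta_\pm.\end{cases}\tag{8}$$

By (3), $\alpha_{\rm rec}$ equals $\kappa-\psi'(q)$ on $[q_-,q_+]$ and $\kappa-b_\pm$ beyond. We have $\theta_-<q_-$ and $\theta_+>q_+$. Both $\psi'$ and $h$ are below $b_-$ to the left of $q_-$, and above $b_+$ to the right of $q_+$. Finally, $\kappa-b_+>0$. These facts give the stated inequalities. ∎

If $\xi$ is symmetric and $\min(Q,\theta_+)<q^*$ on the fitted range, (8) gives $\Delta R=-\Delta L$. The total width $R+L$ then shows no contrast. In the lognormal case with $Q>\theta_+$, the local right-width contrast is

$$\Delta R=\frac{\lambda}{\sqrt2}\left(\sqrt{\frac{t}{t-r}}+\sqrt{\frac{t-r}{t}}-2\right).\tag{9}$$

### 3.2. Epoch-scored analysis

Now let $r=1$ and $0<s<1$. A box can collect epochs from distant parts of the record, so it is no longer a node. For a node at $(u,y)$, put $d=1-u$ and

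$$e(z)=d\left[1-I\!\left(\frac{z-y}{d}\right)\right],\qquad C_\sigma(u,y)=\max_{\sigma z\ge0}e(z),\qquad M_\sigma(u,y)=\max_{\sigma z\ge0}\{e(z)+z\}.$$

These are the exponents of the mean number and mean total activity of its epochs in state $\sigma$.

**Theorem 2.** *For every admissible rule and $q\ge0$,*

$$F_{\rm wake}=F_{\rm rec},\qquad F_{\rm sleep}=t+qs.$$

*For $q\le0$,*

$$F_{\rm sleep}=\max_{b_-t\le y\le0}\{P(t,y)+qM_-(t,y)\},\tag{10}$$

$$F_{\rm wake}=\max_b\{P(1-d_b,-bd_b)+q\,d_b(\kappa-b)\},\qquad d_b=\frac{s}{1-I(b)}.\tag{11}$$

*The last maximum is over $b\in[0,\beta]$ with $d_b<1$ and $P(1-d_b,-bd_b)\ge0$.*

*Proof.* Two estimates are used repeatedly.

**(A)** Suppose $d\ge s/2$. By Chernoff's bound, the epochs below the node with $\sigma S\ge-\eta n$ have conditional mean number at most $2^{n(C_\sigma+o)}$ and conditional mean total at most $2^{n(M_\sigma+o)}$.

**(B)** Whp, for all nodes with $C_\sigma\ge s/2$, the epochs actually labelled $\sigma$ have number at least $2^{n(C_\sigma-o)}$ and total at least $2^{n(M_\sigma-o)}$.

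To prove (B), observe that the slope $(z-y)/d$ attaining $M_\sigma$ either lies in $[0,\beta]$ or also attains $C_\sigma$. For both optimal slopes, $I$ is therefore bounded away from 1. Move the endpoints slightly into $\sigma z>0$ and apply Lemma 2.

The time interval spanned by a box is a disjoint union of at most $2n$ nodes. Every epoch of that interval in state $\sigma$ belongs to the box, and different boxes span disjoint intervals.

*Step 1: a variational formula for $q\le0$.* We claim that

$$F_\sigma=\max\{P+qM_\sigma:\ P\ge0,\ C_\sigma\ge s\}.\tag{12}$$

One of the nodes composing the interval of a box contains at least $m/(2n)$ epochs of the state. By Lemma 3 and (A), it has a descendant with $C_\sigma\ge s-o$. By (B), the box total is at least $2^{n(M_\sigma-o)}$, evaluated at that descendant. Distinct boxes give distinct descendants, so (4) proves the upper bound.

Conversely, take a point allowed in (12) and replace it by $(1-\delta)(u,y)$. This preserves $P\ge0$ and makes $C_\sigma>s$. Lemma 2 gives $2^{n(P-o)}$ nodes near the new point. By (B), each contains at least $2m$ epochs of the state, and hence a complete box. By (A) and Markov's inequality, whp at least half of these boxes have total at most $2^{n(M_\sigma+o)}$. Letting $\delta\to0$ proves (12).

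*Step 2: evaluating (12).* The constraint forces $u\le t$. Note that $P$ increases with $u$ and decreases with $|y|$.

For sleep, a point with $y>0$ has $M_-=C_-\ge s$ and $P\le t$, so $(t,0)$ is at least as good. For $y\le0$, increasing $u$ to $t$ raises $P$ and lowers $M_-$. This gives (10).

For wake, a point with $y\ge0$ has $M_+\ge\kappa s$, so again $(t,0)$ is at least as good. For $y=-bd<0$,

$$C_+=d(1-I(b)),\qquad M_+=\begin{cases}d(\kappa-b),&b\le\beta,\\ C_+,&b\ge\beta.\end{cases}$$

Decreasing $d$ at fixed $b$ lowers $M_+$. It also raises $P$, because convexity gives $P(u+x,y+bx)\ge P(u,y)+x(1-I(b))$. Thus $C_+=s$ at the optimum. On this curve, for $b\ge\beta$, we have $M_+=s$ while $P$ decreases with $b$. This gives (11).

For later use, put $\tau_0(p)=\kappa p-1-\psi(p)$, which increases from $-1$ to $0$ on $[0,1]$. The derivative of $(\kappa-b)/(1-I(b))$ has the sign of $\tau_0(I'(b))$. Hence

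$$\frac{\kappa-b}{1-I(b)}\ \text{ decreases from }\kappa\text{ to }1\text{ on }[0,\beta].\tag{13}$$

*Step 3: sleep, $q>0$.* There are at most $2^{tn}$ boxes, each with total at most $m2^{\eta n}$. By (B) at the root, their totals sum to at least $2^{n(1-o)}$. Thus at least $2^{n(t-o)}$ boxes have total at least $m2^{-on}$, and $F_{\rm sleep}=t+qs$.

*Step 4: wake, $q>0$.* Take $y>0$ with $P(t,y)>0$. Lemma 2 gives $2^{n(P-o)}$ nodes near $(t,y)$. By (B), each has at least $m2^{-on}$ wake epochs, with total at least $2^{n(y+\kappa s-o)}$. The wake epochs of one such node meet at most two boxes. Conversely, a box, including the discarded one, meets at most $2^{on}$ such nodes. Optimising over $y$ gives the lower bound $F_{\rm rec}$.

For $q\le1$, subadditivity bounds $Z_{\rm wake}$ by twice the partition sum of the unsplit record, which gives the upper bound.

For $q\ge1$, Lemma 3 bounds each box total by $4n^4H(w)$. Here $w$ lies in the interval of the box and $\varphi(x)=2^x\mathbf 1\{x\ge-\eta n\}$. Fix a small $\delta>0$.

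- The nodes $w$ with $d\le s+\delta$ contribute at most $2^{n(F_{\rm rec}+O(\delta)+o)}$, by (4) and (2).
- Any other $w$ contains at most $m$ wake epochs, so (B) forces $C_+\le s+o$. Hence $y<0$, and (13) gives $M_+\le\kappa s+o$. By (A), these boxes contribute at most $2^{n(t+q\kappa s+o)}$.

Since $g_1\ge1$, we have $t+q\kappa s\le F_{\rm rec}$. Letting $\delta\to0$ completes the proof. ∎

**Corollary 1.** *Suppose that the fitted scales satisfy $s<(1-I(\beta))|b_-|/(|b_-|+\beta)$. As $n\to\infty$ and then $Q\to\infty$, the fitted exponents converge to the values in Table 1. In particular,*

$$\Delta R\to b_--2\psi(1)<0,\qquad\Delta L\to b_+>0.$$

**Table 1.** Limiting exponents under epoch scoring.

| Series | $\alpha(Q)$ | $\alpha(0)$ | $\alpha(-Q)$ |
|---|---|---|---|
| Unsplit record | $\kappa-b_+$ | $\kappa$ | $\kappa-b_-$ |
| Wake | $\kappa-b_+$ | $\kappa$ | $1$ |
| Sleep | $1$ | $1$ | $\kappa-b_-$ |

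*Proof.* The column $\alpha(Q)$ follows from Theorem 2 and (3).

At $q=0$, the maxima in (10) and (11) are attained only at $y=0$ and $b=0$. Their left derivatives in $q$ are therefore $s$ and $\kappa s$, which match the right derivatives.

As $q\to-\infty$, the one-sided derivatives tend to the smallest allowed coefficient of $q$. The condition on $s$ makes $b=\beta$ allowed in (11), so this coefficient is $s$ for wake, by (13). It also gives $b_-t\le-\beta s$, so the coefficient for sleep is $b_-t+\kappa s$. Taking slopes in $s$ gives the table. ∎

When the record is long compared with the boxes, the whole negative branch of the wake spectrum has a closed form. For $0<p<1$, let $\alpha_p=\tau_0'(p)$ and $f_p=p\alpha_p-\tau_0(p)$ describe the spectrum of the unsplit cascade.

**Corollary 2.** *Fit at scales $s_j=\varepsilon x_j$, and let $n\to\infty$ and then $\varepsilon\to0$. At the order $q=p/\tau_0(p)$, which ranges over all negative values, the wake estimates converge to*

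$$\tau=\frac1{\tau_0(p)},\qquad \alpha=\frac{\alpha_p}{f_p},\qquad f=\frac1{f_p}.\tag{14}$$

*Proof.* Uniformly for $b\in[0,\beta]$, we have $P(1-d_b,-bd_b)=1-d_b+O(s^2)$. Therefore

$$\frac{F_{\rm wake}(q,s)-1}{s}\longrightarrow\max_{0\le b\le\beta}\frac{q(\kappa-b)-1}{1-I(b)}.$$

Put $p=I'(b)$, so that $\kappa-b=\alpha_p$ and $1-I(b)=f_p$. The derivative in $b$ has the sign of $q\tau_0(p)-p$, which decreases from $|q|$ to $-1$. The unique maximum is thus at $q=p/\tau_0(p)$. Its value is $1/\tau_0(p)$, and its derivative in $q$ is $\alpha_p/f_p$. Convexity gives convergence of the derivatives, and $q\alpha-\tau=1/f_p$. ∎

This branch has $\alpha<\alpha(0)$ and $f>1$, so the spectrum folds back. Folded spectra have recently been traced, through cumulant expansions, to mixtures of regions with different Hurst exponents [18]. Here a single homogeneous cascade produces one. The map (14) resembles the inversion formula $(\alpha,f)\mapsto(1/\alpha,f/\alpha)$ of Mandelbrot and Riedi [19], but is a different transformation.

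### 3.3. Corrected analysis

The correction has two steps:

1. Score blocks that are longer than the largest box, so that $r<t$.
2. Divide each block by its own median before stitching.

For a test at finite record length, sample splitting is added. Compute the labels from the odd-numbered blocks only, give each even-numbered block the label of its left neighbour, and analyse only the even-numbered blocks.

**Theorem 3.** *The normalised blocks have the following properties.*

*(i) Under any admissible rule, both states have $F_\sigma=F_*$ for every real $q$. The width contrasts therefore vanish for $Q\ne q^*$. Both states have the true local exponent $\kappa-\psi'(q)$ for*

$$\theta_-\!\left(\tfrac{t}{t-r}\right)<q<\min\left\{\theta_+\!\left(\tfrac{t}{t-r}\right),q^*\right\},$$

*an interval that strictly contains $[q_-,q_+]$.*

*(ii) Suppose instead that, given the labels, the normalised blocks are independent and those in state $\sigma$ have their own generator $\psi_\sigma$, satisfying the assumptions of Section 2. If each state has $2^{(r-o(1))n}$ blocks, then $F_\sigma$ equals $F_*$ computed from $\psi_\sigma$.*

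*(iii) With sample splitting and a common generator, permuting the labels gives a valid p-value for every $n$, every scoring rule and every statistic. In the setting of (ii), the p-value based on $|\hat\tau_{\rm wake}(q)-\hat\tau_{\rm sleep}(q)|$ tends to zero whenever the two estimates have different limits.*

*Proof.* (i) By Lemma 1(c), normalisation subtracts $S_B+o(n)$ from every level in block $B$. The proof of (7) therefore applies with the term $ra$ removed from $y$. The choice $a=0$ is now optimal for both states and all $q$, which gives $F_*$. The exponents follow from (8).

(ii) Each partition sum is a sum of independent, identically distributed, positive block contributions. Whp it lies between the sums over $2^{(r-\delta)n}$ and $2^{rn}$ such blocks. These two sums are evaluated as in (i), without labels. Formula (6) is continuous in the depths, so we may let $\delta\to0$.

(iii) A normalised block depends only on the variables strictly below its root. The normalised even blocks are therefore independent, identically distributed, and independent of all odd blocks. They are exchangeable given the labels, which proves validity.

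In the setting of (ii), a random permutation whp places $2^{(r-o(1))n}$ blocks of each kind in each relabelled group, by Chebyshev's inequality for the hypergeometric law. By (ii), both relabelled groups then have the same $F$, namely the larger of the two state-specific values. The permuted statistic tends to zero in probability, while the observed statistic has a positive limit. Markov's inequality shows that the p-value tends to zero. ∎

## 4. Discussion

The comparison in [5] tests the sleep–wake contrast against zero. Theorem 1 and Corollary 1 show that zero is the wrong reference at large orders, even when the dynamics are identical in the two states. For a lognormal cascade, $Q=25$ is beyond the critical orders as soon as $\lambda^2>0.0032$. The robustness to signal-independent cuts found in [7,8] thus does not extend to the multifractal spectra of scored states.

Read as wake minus sleep, the paired statistics in [5] are as follows.

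| Index | Controls | Patients | Theorem 1, symmetric case |
|---|---|---|---|
| Right width | $2.45$ | $1.07$ | positive |
| Left width | $-4.08$ | $-5.60$ | negative |
| Total width | $0.41$ | $-0.89$ | zero |

Bout scoring reproduces this pattern with no state dependence. As an indication of size, take $2^{15}$ epochs, blocks of $2^{10}$ epochs, and a two-point fit at boxes of $4$ and $512$ epochs. For $\lambda\ge0.14$, integrating (9) gives

$$\Delta R=\sqrt2\lambda\left(\frac{\sqrt{104}-\sqrt6}{7}-1\right),$$

about 11% of the right width of the unsplit record. This is an evaluation of the limit formula, without finite-size corrections.

The false contrast also depends on $r$. Two groups with the same cascade but different bout lengths can therefore have different contrasts. Moreover, significance in one group and not in the other is not itself a test of a group difference [20].

Not every finding of [5] is explained by selection. The information dimension $D_1=\alpha(1)$ has no contrast under bout scoring, because $q_+>1$. Under epoch scoring its contrast is $-I(\beta)<0$. The reported contrasts in $D_1$ are strongly positive, with statistics $6.41$ and $6.95$. Within this model, they are better evidence of state dependence than the right width.

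The results have limits. The cascade is dyadic and strictly positive, and blocks have equal length. Zero counts, fits that straddle the block length, and the goodness-of-fit filter used in [5] are not treated. Apart from the validity statement in Theorem 3(iii), the conclusions are asymptotic. They do not determine whether the reported effect in fibromyalgia is real. That requires applying the corrected analysis to the recordings and comparing the groups directly.

## 5. Conclusions

The scaling functions of sleep and wake series scored from a single cascade have been determined at every real order, for both bout scoring and epoch scoring. Selection creates width contrasts of opposite signs in these two regimes, and under epoch scoring it folds the wake spectrum by an explicit transformation.

Scoring long blocks and normalising each before stitching removes the false contrast. With sample splitting, it also gives a consistent test of whether the cascade differs between sleep and wake, valid at every record length.

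## References

[1] P. Ch. Ivanov et al., Multifractality in human heartbeat dynamics, Nature 399 (1999) 461.

[2] K. Hu et al., Non-random fluctuations and multi-scale dynamics regulation of human activity, Physica A 337 (2004) 307.

[3] P. Wohlfahrt et al., Transitions in effective scaling behavior of accelerometric time series across sleep and wake, EPL 103 (2013) 68002.

[4] B. Maczák et al., Challenges of assessing fluctuations in actigraphic acceleration data under sleep and wakefulness, preprint for Fluct. Noise Lett. (2025).

[5] L. G. S. França, P. Montoya, J. G. V. Miranda, On multifractals: a non-linear study of actigraphy data, arXiv:1702.03912.

[6] A. Chhabra, R. V. Jensen, Direct determination of the $f(\alpha)$ singularity spectrum, Phys. Rev. Lett. 62 (1989) 1327.

[7] Z. Chen, P. Ch. Ivanov, K. Hu, H. E. Stanley, Effect of nonstationarities on detrended fluctuation analysis, Phys. Rev. E 65 (2002) 041107.

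[8] Q. D. Y. Ma et al., Effect of extreme data loss on long-range correlated and anti-correlated signals quantified by detrended fluctuation analysis, Phys. Rev. E 81 (2010) 031101.

[9] O. Løvsletten, Consistency of detrended fluctuation analysis, arXiv:1609.09331.

[10] J. Barral, S. Seuret, Random sparse sampling in a Gibbs weighted tree, arXiv:1512.04368.

[11] F. Font-Clos, G. Pruessner, A. Deluca, N. R. Moloney, The perils of thresholding, arXiv:1410.6048.

[12] G. M. Molchan, Scaling exponents and multifractal dimensions for independent random cascades, Commun. Math. Phys. 179 (1996) 681.

[13] M. Ossiander, E. C. Waymire, Statistical estimation for multiplicative cascades, Ann. Statist. 28 (2000) 1533.

[14] J.-F. Muzy, E. Bacry, R. Baïle, P. Poggi, Uncovering latent singularities from multifractal scaling laws in mixed asymptotic regime. Application to turbulence, EPL 82 (2008) 60007.

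[15] E. Bacry, A. Gloter, M. Hoffmann, J.-F. Muzy, Multifractal analysis in a mixed asymptotic framework, Ann. Appl. Probab. 20 (2010) 1729.

[16] J.-P. Kahane, J. Peyrière, Sur certaines martingales de Benoit Mandelbrot, Adv. Math. 22 (1976) 131.

[17] J. D. Biggins, Chernoff's theorem in the branching random walk, J. Appl. Probab. 14 (1977) 630.

[18] V. Vaghela, M. Tiwari, Multibranch multifractal spectra in heterogeneous time series: a cumulant-based analysis, arXiv:2612.46322.

[19] B. B. Mandelbrot, R. H. Riedi, Inverse measures, the inversion formula, and discontinuous multifractals, Adv. Appl. Math. 18 (1997) 50.

[20] A. Gelman, H. Stern, The difference between "significant" and "not significant" is not itself statistically significant, Am. Stat. 60 (2006) 328.
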